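\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\stm}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{A proof of chaotic mixed-lag synchronization in networks of counter-rotating R\"ossler oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{A proof of mixed-lag synchronization}
\institute{}

\abstract{We prove that mixed-lag synchronization of chaos emerges in mismatched
counter-rotating R\"ossler oscillators under instantaneous scalar diffusive coupling.
The proof holds for large $c$ and suitable small $a$, on any connected network and for any
assignment of rotation directions. The lags and a sufficient coupling strength are explicit.
The synchronized set attracts a large region of initial states and has positive topological
entropy. We also find the order of the mismatch at which synchronization degrades. Two
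oscillators stay synchronized with a lag so long that their $z$ pulses do not overlap, whereas
in a generic larger network the pulse heights separate once the lag is a fixed fraction of the
pulse width.}

\begin{document}
\maketitle

Two chaotic oscillators with slightly different frequencies can repeat each other's motion after
a fixed delay, although their coupling contains no delay. This lag synchronization (LS) was found
by Rosenblum, Pikovsky and Kurths \cite{rpk}, who estimated the lag from an averaged phase equation.
Its onset and loss have been traced numerically to unstable periodic orbits \cite{sos,pazo}. A lag
can also be produced by a designed mismatch \cite{corron} or by a designed delay coupling
\cite{design}. When identical oscillators rotate in opposite directions, some variables synchronize
and others antisynchronize \cite{prasad,counter}. Bhowmick, Ghosh and Dana \cite{source} added a
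mismatch to such a pair and observed mixed-lag synchronization (MLS), in which LS of the $x$
variables coexists with antilag synchronization (ALS) of the $y$ variables. Their evidence is a
simulation and an electronic experiment.

Our aim is to derive MLS from the equations. We know of no earlier proof of chaotic MLS, or even of
chaotic LS, for diffusively coupled R\"ossler oscillators. For a single oscillator there are
computer-assisted proofs of chaos \cite{zgl,caby}, and Fowler and McGuinness \cite{fowler} have used
the limit of large $c$ to obtain pulse solutions and an approximate return map by formal asymptotics.
In this Letter we also take $c$ large, with $a$ small, and control all errors by hand. This proves
the effect reported in \cite{source}, extends it from a pair to all connected networks, and
determines how much mismatch it tolerates.

Consider $N\ge2$ R\"ossler oscillators \cite{rossler},
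\begin{equation}\label{model}
\begin{aligned}
\dot x_i&=-\omega_iy_i-z_i+\epsilon\textstyle\sum_jW_{ij}(x_j-x_i),\\
\dot y_i&=\omega_ix_i+ay_i,\\
\dot z_i&=b+z_i(x_i-c).
\end{aligned}
\end{equation}
The weights $W_{ij}=W_{ji}\ge0$ define a connected graph. Its Laplacian is $L$, with pseudoinverse
$L^+$ and smallest positive eigenvalue $\ell_2$. We take $\omega_i=\pm\omega\Omega_i$ with arbitrary
signs, where $\Omega_i=1+\Delta w_i$ and $\sum_iw_i=0$. The pair of \cite{source} has $W_{12}=1$,
$\ell_2=2$, $w=(1,-1)$, $\Delta=\Delta\omega/\omega$ and opposite signs. Rescaling time and the
variables sets $\omega=1$; it divides $a,c,\epsilon$ by $\omega$ and $b$ by $\omega^2$.

The substitution $Y_i=y_i/\omega_i$ removes the signs, in agreement with the correspondence between
co- and counter-rotation noted in \cite{prasad}. For $U=(x,Y)\in\mathbb R^{2N}$ it gives
\begin{equation}\label{lin}
\dot U=MU-(z,0),\qquad
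M=\begin{pmatrix}-\epsilon L&-\Omega^2\\ I&aI\end{pmatrix},
\end{equation}
with $\Omega=\mathrm{diag}(\Omega_i)$. Let $M_0$ be this matrix at $a=\Delta=0$. Along the
eigenvectors of $L$ it splits into the blocks
$M_\kappa=\left(\begin{smallmatrix}-\kappa&-1\\1&0\end{smallmatrix}\right)$, where $\kappa$ is an
eigenvalue of $\epsilon L$. The uniform mode has eigenvalues $\pm\ii$ and all other modes are damped.
For small $a$ and $\Delta$, therefore, $M$ has a simple eigenvalue $\lambda=\gamma+\ii\nu$ near $\ii$,
with eigenvector
\begin{equation}\label{vec}
V=\Big(v,\frac{v}{\lambda-a}\Big),\qquad v_i=e^{r_i-\ii\nu\tau_i}.
\end{equation}
We normalize it by $\sum r_i=\sum\tau_i=0$. The numbers $\tau_i$ will be the lags.

Put $S=\ln(c/4\pi b)$, and define $\theta\in(0,\pi/2)$ by
\begin{equation}\label{theta}
2c(\tan\theta-\theta)=\nu S .
\end{equation}
For large $c$ we have $c\theta^3\sim3S/2$. We write
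\begin{equation}\label{scales}
\begin{gathered}
\sigma=c\theta,\qquad H=\sqrt\sigma/\theta,\qquad \eta=S^{-1/2},\\
A=4\pi\gamma\sigma,\qquad \mu_i=2\sigma r_i,\qquad \chi=\eta+|\mu| .
\end{gathered}
\end{equation}
The variables $x_i,y_i$ will oscillate with amplitude close to $c$, and this amplitude will
fluctuate on the scale $1/\theta$. Each $z_i$ will emit one pulse per turn, with width
$\sigma^{-1/2}$ and height of order $H$.

\stm{Theorem.} \textit{Fix $b>0$, $W$, $w$ and $\epsilon$ with $\epsilon\ell_2\ge0.4$. There are
positive constants $c_0,\mu_0,C$ such that, if
\[
c\ge c_0,\quad 0<a\le c^{-1/5},\quad|\Delta|\le c^{-1/5},
\]
$1\le A\le3.4$ and $|\mu|\le\mu_0$, then \eqref{model} has a compact attracting set $\mathcal A$
with the following properties.}

\textit{(i) It attracts all initial states with $|U|\le c/2$ and $0\le z_i\le1$, apart from a subset
of relative volume at most $Cc^{-1/2}$.}

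\textit{(ii) On every trajectory attracted to $\mathcal A$, for all $i,j$ and all large $t$,}
\begin{equation}\label{mls}
\begin{aligned}
|x_i(t+\tau_i)-x_j(t+\tau_j)|&\le C\chi/\theta,\\
\Big|\frac{y_i(t+\tau_i)}{\omega_i}-\frac{y_j(t+\tau_j)}{\omega_j}\Big|&\le C\chi/\theta,\\
|z_i(t+\tau_i)-z_j(t+\tau_j)|&\le C\chi H .
\end{aligned}
\end{equation}

\textit{(iii) If $Hp_{i,n}$ is the maximum of $z_i$ during the $n$th turn of such a trajectory, then}
\[
\limsup_{n\to\infty}\max_{i,j}|p_{i,n}-p_{j,n}|\ge|\mu|/C-C\eta .
\]

\textit{(iv) If $A\ge3.2$, the return map on $\mathcal A$ has topological entropy at least
$\ln\frac{1+\sqrt5}2$. There are a low and a high range of amplitudes, separated by $0.1/\theta$,
such that every sequence of low and high turns without two consecutive low ones occurs on a
trajectory attracted to $\mathcal A$.}

\smallskip
For a counter-rotating pair, \eqref{mls} is LS in $x$ and $z$ together with ALS in $y$, the latter
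with the constant gain $|\omega_i/\omega_j|$. As $\chi\to0$, the errors become small compared with
the chaotic fluctuations themselves. The values $\omega=0.97$, $\epsilon=0.2$ of \cite{source} give
$\epsilon\ell_2=0.412$ after rescaling, so their coupling is covered, as is their $b$. For any
$|\Delta|\le c^{-1/5}$ the required range of $A$ is attained on an interval of values of $a$.
Indeed, $\gamma\le0$ at $a=0$, where $|x|^2+|\Omega Y|^2$ cannot increase under $\dot U=MU$, while
$\gamma\sim a/2$ at $a=c^{-1/5}$ by \eqref{lags} below.

We first evaluate the lags and the offsets $\mu_i$. The eigenvalue equation reads
\begin{equation}\label{eig}
\lambda+\frac{\Omega_i^2}{\lambda-a}+\epsilon\sum_jW_{ij}\Big(1-\frac{v_j}{v_i}\Big)=0 ,
\end{equation}
and its solution is analytic in $(a,\Delta)$. At $\Delta=0$ we have $v_i=1$, $\gamma=a/2$ and
$|\lambda-a|=1$. At $a=0$, to first order in $\Delta$, the eigenvalue is unchanged because
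$\sum w_i=0$, and $\epsilon L\ln v=2\ii\Delta w$. Hence, up to errors $O(a|\Delta|+\Delta^2)$,
\begin{equation}\label{lags}
\tau=-\frac{2\Delta}{\epsilon}L^+w,\qquad r=0,\qquad\gamma=\frac a2 .
\end{equation}
This is the lag pattern expected from phase approximations \cite{rpk,skardal}. For the pair, in the
original units, $\tau_s=\tau_2-\tau_1\simeq2\Delta\omega/(\epsilon\omega)$. With $\Delta\omega=0.02$
this expression equals $0.206$; the value measured in \cite{source} is $0.21$.

The bound on $A$ and \eqref{lags} give $a=O(\Delta^2+1/\sigma)$. With
$Q_i=\sum_jW_{ij}(\tau_i-\tau_j)^2$, the real part of \eqref{eig} is
\begin{equation}\label{real}
2\gamma-a+\epsilon(Lr)_i+\tfrac\epsilon2Q_i=O(a|\Delta|+|\Delta|^3).
\end{equation}
Applying $L^+$, we obtain
\begin{equation}\label{munet}
\mu=-\sigma L^+Q+O(|\Delta|+\sigma|\Delta|^3).
\end{equation}
For $N\ge3$, two vertices have different sets of incident edges, so the quadratic forms $Q_i$ are not
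all equal. For almost every $w$ the first term of \eqref{munet} is then of exact order
$\sigma\Delta^2$.

For the pair this term vanishes. Subtracting the two equations \eqref{eig} gives
$\sinh(2r_1+\ii\nu\tau_s)=-2\Delta/[\epsilon(\lambda-a)]$. Its real part, together with the sum of the
two equations \eqref{real}, yields
\begin{equation}\label{mupair}
\mu_1=-\mu_2=\tfrac\epsilon2\sigma\tau_s^3\,(1+o(1))+O(|\Delta|).
\end{equation}
By (ii), the normalized error tends to zero on every network if the lags are $o(\sigma^{-1/2})$, and
for the pair if $\tau_s=o(\sigma^{-1/3})$. By (iii), both exponents are sharp. When the lag is a small
fixed multiple of $\sigma^{-1/2}$ in a generic network, or of $\sigma^{-1/3}$ in the pair, the pulse
heights differ by a fraction that does not tend to zero.

The lag is displayed by the cross-correlation
\[
\mathcal C_{ij}(\tau)=\frac{\langle z_i(t)z_j(t+\tau)\rangle}
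{[\langle z_i^2\rangle\langle z_j^2\rangle]^{1/2}} .
\]
We shall show that, for $|\tau|\le1$ and all sufficiently long averaging times,
\begin{equation}\label{corr}
\mathcal C_{ij}(\tau)=e^{-\sigma(\tau-\tau_j+\tau_i)^2/4}+O(\chi).
\end{equation}
Take the pair with $\Delta=c^{-1/4}$. Since $\sigma=c^{2/3+o(1)}$, we have $\chi\to0$ and
$\sigma\tau_s^2\to\infty$. Thus $\mathcal C_{12}(0)\to0$ while $\mathcal C_{12}(\tau_s)\to1$. The two
pulse trains are asymptotically disjoint and yet are shifted copies of each other, so this state is
far from complete synchronization.

Some error in \eqref{mls} is unavoidable. Suppose that the pair, with $a>0$ and $\Delta\ne0$, had a
solution bounded on $\mathbb R$ with $x_2(t+\tau)=x_1(t)$ and $z_2(t+\tau)=z_1(t)$. Then
$Y_2(t+\tau)-Y_1(t)$ is a bounded multiple of $e^{at}$, hence zero. The $x$ equations give
$4\Delta Y_1=\epsilon[x_1(t-\tau)-x_1(t+\tau)]$, where $x_1=\dot Y_1-aY_1$. The Fourier symbol of
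this equation, $4\Delta-2\epsilon(f+\ii a)\sin f\tau$, has no real zero $f$. Thus $Y_1=x_1=0$, and then
$z_1=0$, which contradicts $b>0$.

We now turn to the proof of the Theorem, beginning with a single pulse. Below, $C$ and the constants
in $O(\cdot)$ may depend on the fixed data and on the bounds named in each statement, but not on $c$.
All positive powers of $\theta$ and of $1/c$ are $o(\eta)$. Put $R=c/\cos\theta$, $\alpha=\theta/\nu$
and $\varphi(s)=\sqrt{\sigma/2\pi}\,e^{-\sigma s^2/2}$. A function is called a \emph{remainder} if its
supremum norm is $O(\eta H)$ and its $L^1$ norm is $O(\eta/\theta)$.

\stm{Lemma 1.} \textit{Let $\dot\zeta=b+(X(s)-c)\zeta$ on an interval that contains $[-2,2]$ and lies in
$[-4,4]$, with initial value in $[0,1]$. Suppose that $X=R\cos\nu s+q(s)$ with $|q|\le B/\theta$ for
$|s|\le1$, and that $X\le0.6c$ for $|s|>1$. Then, for large $c$, $0<\zeta<1$ for $s\ge1$, and up to a
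remainder}
\[
\zeta(s)=\frac{e^h}{2\theta}\,\varphi(s-\alpha),\qquad h=\int_{-\alpha}^\alpha q\,ds=O(1).
\]

\stm{Proof.} For $|s|\le1$ let $\psi(s)=(R/\nu)\sin\nu s-cs$ and $\Psi(s)=\psi(s)+\int_0^sq$, so that
$\Psi'=X-c$. The function $\psi$ is odd, and $\psi(\alpha)=S/2$ by \eqref{theta}. Also
\[
\psi'(s)=-2R\sin\frac{\nu s+\theta}2\,\sin\frac{\nu s-\theta}2 .
\]
For $0\le s\le1$ put $u=\sqrt\sigma(s-\alpha)$. The last formula gives
$\psi(s)-\psi(\alpha)\le-u^2/C$. Since $\psi''(\alpha)=-\sigma(1+O(\eta))$, $|\psi'''|\le2c$ and
$c\sigma^{-3/2}=O(\eta)$, we also have
$\psi(s)-\psi(\alpha)=-u^2/2+O(\eta u^2+\eta|u|^3)$. Finally,
$\int_\alpha^sq=O(|u|/\theta\sqrt\sigma)=O(\eta|u|)$. It follows that
\begin{equation}\label{gauss}
e^{\Psi(s)-\Psi(\alpha)}=e^{-u^2/2}+O(\eta e^{-u^2/C}),
\end{equation}
and the same estimate holds for $e^{\Psi(-\alpha)-\Psi(-s)}$. Because $\sigma\alpha^2\sim3S/2$, the
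Gaussian tails outside $0\le s\le1$ are $O(\eta)$.

For $|s|\ge2\alpha$ we have $X-c\le-c\theta^2$, since $B/\theta=o(c\theta^2)$. As $c\theta^2>b$, this
keeps $\zeta\le1$ up to $s=-2\alpha$. Now $\Psi(-1)\ge c/10$, so \eqref{gauss} gives
\begin{align*}
\zeta(0)&=\zeta(-1)e^{-\Psi(-1)}+b\int_{-1}^0e^{-\Psi}ds\\
&=b\,e^{-\Psi(-\alpha)}\sqrt{2\pi/\sigma}\,(1+O(\eta)).
\end{align*}
We have $\Psi(\alpha)-\Psi(-\alpha)=S+h$ and $be^S=c/4\pi$. By \eqref{gauss} again,
$\zeta(0)e^{\Psi(s)}$ equals the asserted Gaussian on $[0,1]$, up to a remainder.

It remains to bound the other contributions. On each of $[-2\alpha,0]$ and $[0,2\alpha]$, the integral
of the positive part of $X-c$ is at most $S/2+C$. Hence $\zeta=O(\sqrt c)$ on $[-2\alpha,0]$, and
$\zeta-\zeta(0)e^\Psi=O(\sqrt c)$ on $[0,2\alpha]$. On $[2\alpha,1]$ this difference is at most
$C\sqrt c\,e^{-c\theta^2(s-2\alpha)}+b/c\theta^2$. In particular $\zeta(1)=o(1)$, and $\zeta$ stays
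below $1$ afterwards. Together these contributions have supremum $O(\sqrt c)=o(\eta H)$ and integral
$O(\theta\sqrt c)=o(\eta/\theta)$. \hfill$\square$

\smallskip
Next we follow the network through one turn. Write $U=\mathrm{Re}(\xi V)+D$, where $\xi\in\mathbb C$
and $D$ lies in the damped spectral subspace of $M$, whose projection is $\Pi$. At $a=\Delta=0$ we have
$\xi=\bar x+\ii\bar Y$, with bars denoting means over the network, and $\Pi=\Pi_0$ subtracts these
means. From \eqref{lin},
\begin{equation}\label{split}
\begin{aligned}
\dot\xi&=\lambda\xi-\bar z+O(c^{-1/5}|z|),\\
\dot D&=MD-\Pi(z,0).
\end{aligned}
\end{equation}
Let $\Sigma$ be the section on which $\xi$ is real and negative. Place a given crossing of $\Sigma$ at
time $-T$, where $T=\pi/\nu$. The solution of $\dot U=MU$ through that point is
$\mathrm{Re}(\xi_0e^{\lambda t}V)+e^{Mt}D_0$, with $\xi_0>0$. We call $\xi_0$ the amplitude of the turn,
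and use
\[
\rho=2\theta(\xi_0-R),\qquad d=2\theta D_0
\]
and $z$ as coordinates on $\Sigma$. Let $d_i$ be the $x_i$ component of $d$. Put
$k_i=e^{\rho+\mu_i+d_i}$ and $P=e^{2\pi M_0}\Pi_0$. The matrix $P$ has spectral radius less than one.

\stm{Lemma 2.} \textit{Suppose that $|\rho|,|d|,|\mu|\le B$ and $0\le z_i\le1$ at a crossing. For large
$c$, on $[-T,3.5]$ and up to a remainder,}
\begin{equation}\label{pulse}
z_i(t)=\frac{k_i}{2\theta}\,\varphi(t-\tau_i-\alpha).
\end{equation}
\textit{The next crossing is transversal and occurs at time $T+O(1/\sigma)$. There $0<z_i<1$ and}
\begin{equation}\label{map}
\begin{aligned}
\rho'&=\rho+A-\bar k+O(\eta),\\
d'&=P\big(d-(k,0)\big)+O(\eta).
\end{aligned}
\end{equation}

\stm{Proof.} Let $\Gamma(t)$ be the $xx$ block of $e^{Mt}$. Then $\Gamma(0)=I$ and
\begin{equation}\label{duh}
x_i(t)=x_i^0(t)-\sum_j\int_{-T}^t\Gamma_{ij}(t-t')z_j(t')\,dt',
\end{equation}
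where $x_i^0=\xi_0e^{\gamma t+r_i}\cos\nu(t-\tau_i)+(e^{Mt}D_0)_i$. Put $s=t-\tau_i$. Then
$x_i^0=R\cos\nu s+q_i^0$ with $q_i^0=O(1/\theta)$, and for $|s|\le\alpha$
\[
2\theta q_i^0=\rho+\mu_i+d_i+O(\eta).
\]

Let $t_1$ be the first time at which some $\int_{-T}^tz_j$ reaches $e^{3B}/\theta$, or $t_1=3.5$ if
there is no earlier such time. Define $X_i$ by \eqref{duh}, with every $z_j$ replaced by zero after
$t_1$. Let $\zeta_i$ solve the equation of Lemma 1 with $X=X_i$ and the initial value of $z_i$. Then
$z_i=\zeta_i$ up to $t_1$. Lemma 1 applies, and it bounds each truncated $z_j$ by
$(C/\theta)\varphi(t-\tau_j-\alpha)$ plus a remainder.

We use this bound to estimate the contribution of the sum in \eqref{duh} to the exponent $h_i$. The
integral defining $h_i$ runs over an interval of length $2\alpha$, so the remainders contribute
$O(\eta)$. For $j\ne i$ we have $\Gamma_{ij}(t)=O(t)$, so the Gaussian contributes
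$O(\theta+|\Delta|+\sigma^{-1/2})$. For $j=i$ it contributes at most
\[
\frac C\theta\int_{-\infty}^\alpha\!\int_{-\infty}^s\varphi(s'-\alpha)\,ds'ds
=O\Big(\frac1{\theta\sqrt\sigma}\Big)=O(\eta).
\]
Thus $h_i=\rho+\mu_i+d_i+O(\eta)$ and $\int\zeta_i\le(e^{3B}+O(\eta))/2\theta<e^{3B}/\theta$. Therefore
$t_1=3.5$, which proves \eqref{pulse}.

By \eqref{split}, $\arg\xi$ increases at the rate $\nu+O(H/c)=\nu+o(1)$, and its total deviation from
$\nu t$ is $O(1/\sigma)$. This gives the transversal return. Up to a remainder, the pulses are
concentrated at times $o(\eta)$. Integration of \eqref{split} therefore gives the formula for $d'$, and
\[
\xi_0'=e^{\gamma(2T+O(1/\sigma))}\Big(\xi_0-\frac{\bar k+O(\eta)}{2\theta}\Big).
\]
Since $4\theta\gamma TR=A+o(\eta)$, the formula for $\rho'$ follows. \hfill$\square$

\smallskip
The same argument gives an upper bound at smaller amplitudes. Suppose that $\xi_0\ge c/2$,
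$\rho\le-\Lambda$ and $|d|,|\mu|\le1$, for a fixed $\Lambda\ge1$. On $|s|\le1$, replace $X_i$ by the larger
function obtained by raising $\rho$ to $-\Lambda$. Now $z_i\le\zeta_i$ up to $t_1$, and the proof yields
\begin{equation}\label{low}
2\theta\int_{-T}^{3.5}z_i\,dt\le e^{2-\Lambda}+O(\eta),
\end{equation}
again with a transversal return at which $0<z_i<1$.

For $\mu=0$ and without the error terms, \eqref{map} leaves $d=0$ invariant. On this set it is the Ricker
map \cite{ricker} in logarithmic form,
\[
g(\rho)=\rho+A-e^\rho .
\]
As in the master stability approach \cite{msf}, transverse perturbations split along the eigenvectors of
$L$. The next estimate is the source of the coupling threshold. It holds along every orbit of $g$.

\stm{Lemma 3.} \textit{Let $\kappa\ge0.4$, $1\le A\le3.4$ and $\rho\le2.5$. Put $K_n=\exp g^n(\rho)$ and
$E=e^{2\pi M_\kappa}$. The products of the successive matrices $E\,\mathrm{diag}(1-K_n,1)$ tend to zero
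exponentially, uniformly in $\rho$ and $A$.}

\stm{Proof.} We have $K_{n+1}=K_ne^{A-K_n}\le e^{2.4}$. After discarding the first factor we may assume
that all $K_n\le e^{2.4}$.

Suppose first that $\kappa<2$. Put $f=\sqrt{1-\kappa^2/4}$ and $\beta=\kappa|\sin2\pi f|/2f$. The matrix
\[
e^{\pi\kappa}E=I\cos2\pi f+\big(M_\kappa+\tfrac\kappa2I\big)\frac{\sin2\pi f}f
\]
is the sum of a rotation scaled by $\sqrt{1+\beta^2}$ and a diagonal matrix of norm $\beta$. Thus
$\ln\|E\|\le-\pi\kappa+\operatorname{arsinh}\beta$. For $\kappa\ge1$ we use $\beta\le\pi\kappa$ and get
$\ln\|E\|\le-\pi+\operatorname{arsinh}\pi<-1.27$. For $\kappa\le1$ we use $|\sin2\pi f|\le2\pi(1-f)$ and get
$\ln\|E\|\le-\pi\kappa(2-1/f)$. This bound is convex in $\kappa$, and it is below $-1.23$ at both
$\kappa=0.4$ and $\kappa=1$. Hence $\|E\|<e^{-1.23}$ in all cases.

The diagonal factor has norm $\max(1,|1-K_n|)$. The product of two consecutive such norms is at most
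$e^{2.4}$. This is clear if $K_n\le2$ or $K_{n+1}\le2$. Otherwise the product is at most
$e^AK_n(K_n-1)e^{-K_n}\le0.31e^A<e^{2.4}$. Every two steps therefore contract by a factor at most
$e^{-0.06}$.

Now let $\kappa=2\cosh u$ with $u\ge0$, taking limits at $u=0$. The upper left entry of $e^{tM_\kappa}$ is
$G'(t)$, where
\[
G(t)=e^{-t\cosh u}\,\frac{\sinh(t\sinh u)}{\sinh u}.
\]
The maximum of $G$ is $e^{-u\coth u}\le1/e$. It is attained at $t_*=u/\sinh u\le1$, and the only
inflection point is $2t_*$. So $-G'$ is positive and decreasing for $t\ge2$, and
\begin{equation}\label{gain}
e^{2.4}\sum_{j\ge1}|G'(2\pi j)|\le\frac{e^{2.4}\,G(2)}{2\pi-2}\le\frac{e^{1.4}}{2\pi-2}<0.95 .
\end{equation}
Let $f_n$ be the first component of an initial vector $e_0$ after $n$ steps. Then
\[
f_n=(E^ne_0)_1-\sum_{j=1}^nG'(2\pi j)K_{n-j}f_{n-j}.
\]
Both $E^n$ and $G'$ decay exponentially. Choose $\vartheta>1$ so close to $1$ that $\vartheta^nE^n$ is
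bounded and the left side of \eqref{gain} stays below $1$ when its terms are weighted by $\vartheta^j$.
Induction gives $|f_n|\le C\vartheta^{-n}|e_0|$. The second component is driven by $K_nf_n$ through the
stable matrix $E$, so it also decays exponentially. \hfill$\square$

\stm{Proof of the Theorem.} We first construct $\mathcal A$. Let $F$ be the return map to $\Sigma$, and write
$(\rho^{(n)},d^{(n)})$ for the coordinates after $n$ returns. Since $P$ annihilates uniform vectors,
\eqref{map} gives
\begin{equation}\label{near}
\begin{aligned}
\rho'&=g(\rho)+O(|d|+\chi),\\
d'&=P\,\mathrm{diag}\big((1-e^\rho)I,I\big)d+O(|d|^2+\chi).
\end{aligned}
\end{equation}
This holds for $-\Lambda\le\rho\le2.5$ and $|d|,|\mu|\le1$, with any fixed $\Lambda\ge9$. Only the constants
multiplying $\eta$ depend on $\Lambda$. By Lemma 3, choose $m$ so that the product of $m$ of the matrices in
\eqref{near}, along any orbit of $g$ starting at $\rho\le2.5$, has norm at most $1/4$. The concave map $g$
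sends $[-\Lambda,2.5]$ into $[-\Lambda+0.3,2.4]$. For small $|d|$ and $\chi$ we can therefore iterate
\eqref{near} $m$ times. For $n\le m$, both $d^{(n)}$ and $\rho^{(n)}-g^n(\rho)$ are $O(|d|+\chi)$, and
\[
|d^{(m)}|\le\tfrac14|d|+O(|d|^2+\chi).
\]
Hence there is $\delta>0$, independent of $\Lambda$, with the following property. For small $\mu_0$ and large
$c_0$, the map $F^m$ sends
\[
\mathcal K=\{-\Lambda\le\rho\le2.5,\ |d|\le\delta,\ 0\le z_i\le1\}
\]
into its interior in $\Sigma$. On orbits from $\mathcal K$ we have $-\Lambda\le\rho^{(n)}\le2.5$ and
\begin{equation}\label{decay}
|d^{(n)}|\le C\big(2^{-n/m}|d|+\chi\big).
\end{equation}
Let $\mathcal K'=\bigcup_{j<m}F^j\mathcal K$, and let $\mathcal A$ be the union of the trajectories through
$\bigcap_nF^n\mathcal K'$. It is a compact attracting set, and every trajectory attracted to it enters
$\mathcal K$.

For (i), exclude the initial states with $|\xi|<c^{3/4}$. Their relative volume is $O(c^{-1/2})$. As long as
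all $x_i\le0.9c$, we have $0\le z_i\le1$. By \eqref{split}, $|D|\le C(ce^{-t/C}+1)$ and $|\xi|$ increases at a
rate at least $\gamma|\xi|-C$, which is positive because $\gamma c^{3/4}\to\infty$. Since $M_0+M_0^T\le0$, we
have $|U|\le(\frac12+o(1))c$ up to time $(\ln c)^2$. After that time $D=O(1)$, so the condition $x_i\le0.9c$
persists while $|\xi|\le0.8c$. The trajectory thus crosses $\Sigma$ with $0.7c\le\xi_0\le0.8c$ and
$d=O(\theta)$.

From then on, while $\rho\le-\Lambda$, \eqref{low} and \eqref{split} give
\begin{align*}
\rho'-\rho&=A\xi_0/c+O(e^{-\Lambda})+o(1),\\
d'&=Pd+O(e^{-\Lambda})+o(1),
\end{align*}
where the constants in $O(e^{-\Lambda})$ do not depend on $\Lambda$. Fix $\Lambda$ so large, and then $c_0$ so
large, that $0.4\le\rho'-\rho\le4$ and $|d|\le\delta$ throughout. The first return with $\rho>-\Lambda$ lies in
$\mathcal K$.

For (ii), \eqref{decay} shows that eventually $d=O(\chi)$ and $k_i=e^\rho+O(\chi)$. The bound on $z$ follows
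from \eqref{pulse}. Now insert \eqref{pulse} into \eqref{duh} at time $t+\tau_i$, with $-3\le t\le3.4$.
Replacing $\Gamma$ by its value $\Gamma^0$ at $a=\Delta=0$ costs $o(\eta/\theta)$. In the term $j=i$ the shifts
cancel. For $j\ne i$, the kernel $\Gamma^0_{ij}$ extended by zero to negative times is Lipschitz, so dropping
the shifts costs $O(|\Delta|/\theta)$. Moreover $\sum_j\Gamma^0_{ij}(t)=\cos t$ and
$\xi_0(e^{\gamma\tau_i+r_i}-1)=O(\chi/\theta)$. Consequently
\begin{align*}
x_i(t+\tau_i)={}&\mathrm{Re}(\xi_0e^{\lambda t})+O(\chi/\theta)\\
&-\frac{e^\rho}{2\theta}\int_{-\infty}^t\cos(t-t')\,\varphi(t'-\alpha)\,dt' ,
\end{align*}
and the main terms do not depend on $i$. The same computation applies to $Y_i$, with $\xi_0/(\lambda-a)$ in
place of $\xi_0$ and $\sin$ in place of $\cos$; all of its kernels vanish at zero. The intervals $[-3,3.4]$ of
successive turns overlap, which proves \eqref{mls}.

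Formula \eqref{corr} also follows from \eqref{pulse}. Each Gaussian pulse has squared $L^2$ norm of exact order
$H/\theta$, while a remainder has squared norm $O(\eta^2H/\theta)$. The normalized overlap of two copies of
$\varphi$ at distance $s$ is $e^{-\sigma s^2/4}$. Summing over the turns gives the claim.

For (iii), \eqref{pulse} gives $p_{i,n}=k_i/\sqrt{8\pi}+O(\eta)$, with $k$ evaluated in turn $n$. Let $\beta_*$ be
the upper limit of $\max_{i,j}|k_i-k_j|$. The matrix $P$ is stable and annihilates uniform vectors, so
\eqref{map} implies $\limsup|d^{(n)}|\le C(\beta_*+\eta)$. We have
$\mu_i-\mu_j=\ln(k_i/k_j)-(d_i-d_j)$, the $k_i$ are bounded away from zero, and $\sum\mu_i=0$. Hence
$|\mu|\le C(\beta_*+\eta)$, which is (iii).

For (iv) we adapt the interval covering argument of Li and Yorke \cite{liyorke}. Consider the segment of
$\mathcal K$ on which $d=0$ and $z=0$. By \eqref{near} and \eqref{decay}, all orbits from it satisfy
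$|\rho^{(n+1)}-g(\rho^{(n)})|<0.01$, once $\mu_0$ is small and $c_0$ is large. Put $J_0=[-A,-0.1]$ and
$J_1=[0.1,A-1.02]$. For $3.2\le A\le3.4$,
\begin{gather*}
g(-A)<0,\qquad g(\pm0.1)>A-1.006,\\
g(A-1.02)<-A-0.2 .
\end{gather*}
The last inequality holds because $e^{A-1.02}-3A+1.02$ is increasing and exceeds $0.26$ at $A=3.2$.

Suppose that, on some subsegment, $\rho^{(n)}$ stays in $J_0$ and reaches both of its ends. By the intermediate
value theorem there is a smaller subsegment on which $\rho^{(n+1)}$ does the same for $J_1$. Starting from
$J_1$, we can pass in this way to either $J_0$ or $J_1$. Nested subsegments thus realize every sequence of the
symbols $0,1$ that does not contain $00$. The two intervals are $0.2$ apart, which is $0.1/\theta$ in amplitude.
The number of admissible words of length $n$ grows like $(\frac{1+\sqrt5}2)^n$, and this bounds the entropy of
$F$ on $\mathcal K'$ from below. All invariant measures of this map are supported in
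$\bigcap_nF^n\mathcal K'$, so the variational principle gives the same bound there. \hfill$\square$

\smallskip
In summary, we have proved that mismatched counter-rotating R\"ossler oscillators develop mixed-lag
synchronization under instantaneous coupling through one variable. The result covers every connected network
with $\epsilon\ell_2\ge0.4\,\omega$, gives the lags, and includes attraction from a large set of initial states
and chaos on the synchronized set. The tolerated lag is of order $\sigma^{-1/3}$ for a pair and of order
$\sigma^{-1/2}$ for a generic larger network. The result is asymptotic. We have not computed $c_0$, which depends
on the network and the coupling, and the normalized error bound decreases only as $(\ln c)^{-1/2}$. The particular
values $c=10$, $a=0.165$ and the piecewise linear circuit of \cite{source} are therefore not covered. Chaos is
established as positive topological entropy, which allows stable periodic orbits to coexist with it; the
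estimates \eqref{mls} hold on all attracted trajectories in either case.

\end{document}
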